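\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2cm, headsep=0.7cm, footskip=1cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\UO}{\mathrm{U}/\mathrm{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\setenumerate{label=(\alph*)}

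\title[Hamiltonian isotopies are only stably trivial]{Hamiltonian isotopies of framed exact Lagrangians \\ are only stably trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hamiltonian diffeomorphism which preserves a closed, framed, exact Lagrangian $L$ is known to act trivially on its stable homotopy type. We show that it need not act trivially on the homotopy type itself, even if $L$ is a product of three spheres. For simply connected $L$ we find the sharp constraint on homotopy groups: a class can only be moved by elements which are stably trivial in the based loop space, and for a large family of Lagrangians every such element occurs. We also prove that, up to one suspension, every stably trivial self-equivalence of a finite simply connected complex is induced by a Hamiltonian isotopy.
\end{abstract}

\maketitle

Let $(X,\omega)$ be a Liouville manifold or a closed symplectic manifold, and let $L \subset X$ be a closed, connected Lagrangian which is relatively exact, i.e.~bounds no disc of non-zero area. Write $\Ham(X,L)$ for the group of compactly supported Hamiltonian diffeomorphisms $\phi$ with $\phi(L)=L$. The Lagrangian monodromy problem asks which self-maps of $L$ come from this group.

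Say that $L$ is \emph{framed} if $TX$ has a stable complex trivialisation for which the stable Gauss map $L \to \UO$ is null-homotopic. This is the standard hypothesis for doing Floer theory over the sphere spectrum. Under it, Porcelli \cite{Porcelli} proved that $\phi|_L$ is always stably homotopic to the identity. Our aim is to show that the word `stably' cannot be removed, and to measure what is left over. For a simply connected space $Y$ and $m \geq 2$, put
\[
\kappa_m(Y) = \ker\big(\pi_m(Y) = \pi_{m-1}(\Omega Y) \to \pi^s_{m-1}(\Omega Y)\big).
\]

\begin{theoremA}\leavevmode
\begin{enumerate}
\item If $L$ is framed and simply connected, then $\phi_*\beta - \beta \in \kappa_m(L)$ for all $\phi \in \Ham(X,L)$ and $\beta \in \pi_m(L)$.
\item Let $A$ be any closed, simply connected, stably parallelisable manifold of dimension $n \geq 6m+12$. Then $L = A \mathbin{\#} (S^m \times S^{n-m})$ embeds as a framed exact Lagrangian in a Weinstein manifold $X$, in such a way that the $\Ham(X,L)$-orbit of $\beta = [S^m \times \mathrm{pt}]$ is the whole coset $\beta + \kappa_m(L)$.
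\end{enumerate}
\end{theoremA}

The same construction gives a converse to Porcelli's theorem.

\begin{theoremB}
Let $h$ be a self-homotopy equivalence of a finite, simply connected complex $Y$. Then $h$ is stably homotopic to the identity if and only if there exist a framed exact Lagrangian $L$ in a Weinstein manifold $X$, a $(\dim Y+2)$-connected map $i : \Sigma Y \to L$, and $\phi \in \Ham(X,L)$ such that $\phi \circ i \simeq i \circ \Sigma h$.
\end{theoremB}

\begin{examples}\leavevmode
\begin{enumerate}
\item The group $\kappa_2$ always vanishes, but $\Ham(X,L)$ can already act non-trivially on $\pi_3(L)$. Indeed, $\pi_3(\Sigma\RR\PP^2)$ is $\ZZ/4$, whilst $\pi_2^s(\Omega\Sigma\RR\PP^2)$ is $(\ZZ/2)^2$ by the James splitting. So we can take $m=3$ and let $A$ bound a regular neighbourhood of $\Sigma\RR\PP^2$ in $\RR^{31}$.
\item The phenomenon occurs at every odd prime $p$ too. The group $\pi_{4p-3}(S^3)$ has an element $\alpha$ of order $p$, which is stably trivial because $\pi^s_{4p-6}$ has no $p$-torsion \cite[Chapter XIII]{Toda}. Its suspension still has order $p$, as $S^3$ is an H-space, and lies in $\kappa_{4p-2}(S^4)$, as its adjoint factors through $\alpha$. Now take $A = S^4 \times S^{n-4}$.
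\item There is a framed exact Lagrangian $S^{10} \times S^{10} \times S^{34}$ in a Weinstein manifold, preserved by a Hamiltonian diffeomorphism whose restriction to it is not homotopic to the identity. This is proved at the end of the note.
\end{enumerate}
\end{examples}

\begin{remark}
The manifolds $X$ are built for the purpose. They cannot be cotangent bundles of $L$, since $\phi|_L$ is homotopic to the identity whenever $X$ retracts onto $L$. The realisation results concern degrees which are small compared with $\dim L$, and we do not compute the full image of $\Ham(X,L)$ in $\pi_0\Diff(L)$. The dimension bounds have not been optimised.
\end{remark}

The monodromy problem goes back to M.-L.~Yau \cite{Yau}, who found non-trivial monodromy for monotone tori in $\CC^2$. The literature on relatively exact Lagrangians has instead pointed towards triviality. Hu--Lalonde--Leclercq \cite{HLL} proved that the action on mod-$2$ homology is trivial, and J.~Smith \cite{Smith} that orientations are preserved with no spin assumption. Porcelli \cite{Porcelli} asked for a description of the monodromy group, treated generalised homology theories under suitable orientation hypotheses, and showed that $\phi|_L$ is homotopic to the identity if $L$ is a homotopy sphere or is aspherical. Dimitroglou Rizell--Evans \cite{DRE} found smooth constraints for the zero section of $T^*S^n$. We know of no earlier framed example in which $\phi|_L$ is not homotopic to the identity. By Porcelli's theorem, no generalised homology theory of $L$ could detect one.

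Theorem A(a) is a short deduction from Porcelli's moduli space, and the main work lies in the constructions. We take two Lagrangians which locally look like the zero section and the graph of $\rmd G$, and remove their intersection by surgery along a region $Z$ containing the critical points of $G$. The resulting Lagrangian remembers the first suspension of $Z$. The ambient manifold, however, depends only on the behaviour of $G$ at infinity. If $G$ has many negative and positive directions normal to $Z$, then this remembers only a high suspension. A stably trivial loop of regions $Z$ therefore gives a loop of Lagrangians in a \emph{fixed} manifold.

Several ingredients are borrowed. The surgery is a variant of those of Polterovich \cite{Polterovich} and Mak--Wu \cite{MakWu}. Lagrangian discs associated with domains in a sphere appear in Lazarev--Sylvan \cite{LS}, following Abouzaid and Seidel. Pseudoisotopy theory was brought into the study of generating functions by Eliashberg--Gromov \cite{EG}. Families of functions which are homogeneous at infinity are central to \cite{AACK} and to the counterexample to the nearby Lagrangian conjecture in \cite{OpenAI}, although we use no results from these two preprints.

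\begin{proof}[Proof of Theorem A(a)]
We need the following from \cite[Section 1.2]{Porcelli}, in the case of the sphere spectrum. If $L$ is framed and $\phi \in \Ham(X,L)$, then there are a closed manifold $\mathcal{P}$ and a map $\pi : \mathcal{P} \to L$ with $\phi\circ\pi \simeq \pi$. Moreover there is a cobordism $\mathcal{W} \to L$ from $\id_L$ to $\pi$ on which $T\mathcal{W} - TL$ is stably fibre homotopically trivial.

Homotope $\phi|_L$ to fix a base point $x_0$, and let $\Omega_x$ be the space of paths in $L$ from $x$ to $\phi(x)$. Lift $\pi$ to an embedding $\mathcal{P} \subset L \times \RR^N$ with $N$ large. Its normal bundle has a fibre homotopy trivialisation coming from $\mathcal{W}$. A point $(x,v)$ in a tubular neighbourhood determines a point $q \in \mathcal{P}$, a normal vector at $q$, and a short path from $x$ to $\pi(q)$. This path, the homotopy from $\pi(q)$ to $\phi(\pi(q))$, and the reversed image of the path under $\phi$ together form an element of $\Omega_x$. The Pontryagin--Thom collapse thus gives maps
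\[
\sigma_x : S^N \to S^N \wedge (\Omega_x)_+,
\]
depending continuously on $x \in L$. Collapsing $\Omega_x$ to a point turns $\sigma_x$ into a map of degree $\deg \pi = \pm 1$, and we may arrange that the sign is $+$. Since $\Omega_{x_0} = \Omega L$ is connected, $\sigma_{x_0}$ is then homotopic to the inclusion of $S^N$ at the constant loop.

Transport around $\ell \in \Omega L$ acts on $\Omega_{x_0}$ by $\gamma \mapsto \ell^{-1}\cdot\gamma\cdot\phi(\ell)$. The maps $\sigma_{\ell(s)}$ provide a homotopy, continuous in $\ell$, between $\sigma_{x_0}$ and its image under this transport. Hence the self-map $\ell \mapsto \ell^{-1}\cdot\phi(\ell)$ of $\Omega L$ is stably homotopic to a constant. On homotopy groups this map is $\beta \mapsto \phi_*\beta - \beta$, which proves the claim.
\end{proof}

We now set up the construction. By a \emph{domain} we mean a compact submanifold of codimension $0$. Let $Z_t$ be a smooth loop of domains in a manifold $Q$, based at $Z$, and choose an isotopy of embeddings $e_t : Z \to Q$ for $t \in [0,1]$, starting at the inclusion, with $e_t(Z) = Z_t$. For $x \in Q$ let $\Pi_x$ be the space of paths in $Q$ from $x$ to $Z$. These spaces form a fibration $\Pi \to Q$, which has two sections over $Z$: the constant path at $x$, and the path $t \mapsto e_t(x)$. Call the loop \emph{$k$-trivial} if these become homotopic as sections, over $Z$, of the fibration with fibres $\Omega^k\Sigma^k(\Pi_x)_+$. Clearly it is enough to check this with $Q$ replaced by an open subset containing every $Z_t$.

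Suppose that $A$ and $B$ are closed manifolds, each containing $Q \times \RR^r$ as an open subset. Let $C_t$ be the space obtained by gluing $A$ to $B$ along $Z_t \times D^r$. These spaces form a bundle over the circle, and we call its monodromy $C_0 \to C_0$ the \emph{monodromy of the loop}. Deleting the interior of $Z \times D^r$ from $C_0$, and rounding corners, leaves a closed manifold $A \mathbin{\#_Z} B$. Its inclusion into $C_0$ is $(r-1)$-connected, because the same is true of $\partial(Z \times D^r) \subset Z \times D^r$.

\begin{proposition}
Let $Q$ be closed and simply connected, let $k \geq 3$ be odd, and suppose that
\[
n = \dim Q + r \geq 2(\dim Q + k) + 4.
\]
Let $A$ and $B$ be closed, simply connected $n$-manifolds containing $Q \times \RR^r$, with stable framings which agree there. Suppose we are given finitely many $k$-trivial loops based at a non-empty connected domain $Z \subset Q$. Then $L = A \mathbin{\#_Z} B$ embeds as a framed exact Lagrangian in a Weinstein manifold $X$, such that the inclusion $L \to C_0$ intertwines, up to homotopy, the monodromy of each loop with an element of $\Ham(X,L)$.
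\end{proposition}

The proof uses a standard consequence of immersion theory \cite{EM} and general position near the cores of the handles.
\begin{enumerate}[label=($*$)]
\item If $P$ is a compact manifold built from handles of index at most $d < \dim P$, and $M$ is a manifold of the same dimension without boundary, then the derivative map from embeddings $P \to M$ to fibrewise isomorphisms $TP \to TM$ is $(\dim M - 2d - 1)$-connected.
\end{enumerate}

\begin{lemma}
Let $P_t$ be a loop of simply connected domains in a closed manifold $M$. Assume that they are built from handles of index at most $d$, where $d \geq 2$ and $\dim M \geq 2d+3$. Suppose there is a loop of homotopy equivalences $j_t : P_0 \to P_t$, with $j_0 \simeq \id$, which is contractible as a loop of maps into $M$. Then $P_t$ is contractible as a loop of domains.
\end{lemma}

\begin{proof}
Push each $j_t$ into the interior of $P_t$, and extend to a family $j_b : P_0 \to M$ parametrised by a $2$-disc. Since $j_0$ is homotopic to the inclusion, the family is covered by fibrewise isomorphisms $TP_0 \to TM$. Apply $(*)$ first over the boundary circle, with targets $\Int P_t$, and then over the disc, with target $M$. This deforms the family so that every $j_b$ is an embedding. Isotopy extension gives a disc of diffeomorphisms $\psi_b$ of $M$, with $\psi_0 = \id$ and $j_b = \psi_b \circ j_0$. After replacing $P_t$ by the homotopic loop $\psi_t^{-1}(P_t)$, we may therefore assume that each $P_t$ contains the fixed domain $P = j_0(P_0)$ in its interior, and that the inclusion is a homotopy equivalence.

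The handles have codimension at least $3$, so $\partial P$ and $\partial P_t$ are simply connected. By van Kampen's theorem and excision, $P_t \setminus \Int P$ is a simply connected $h$-cobordism. It is thus the image of an exterior collar of $P$. The space of such collars is contractible, so the space of their images is a classifying space for the pseudoisotopy group of $\partial P$. Cerf's theorem \cite{Cerf} says that this group is connected for any closed, simply connected manifold of dimension at least $5$. Its classifying space is therefore simply connected, and the loop contracts.
\end{proof}

\begin{proof}[Proof of the proposition]
We describe the construction for one loop. The constants can be chosen uniformly for all of the loops, and the data at $t=0$ will not depend on the loop.

\smallskip\noindent\emph{Step 1: a loop of functions.} Choose a loop of functions $z_t : Q \to \RR$, with $0$ as a regular value, such that $Z_t = \{z_t \leq 0\}$. Fix a smooth function $\rho : \RR \to \RR$ with $\rho(w) = 0$ for $w \leq -1$, with $\rho''(w)>0$ for $w > -1$, and with $\rho(w) = w^2$ for $w \geq 2$. Write points of $\RR^r$ as $y = (w,u,v) \in \RR \times \RR^k \times \RR^l$, and on $N = Q \times \RR^r$ define
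\[
G_t(x,w,u,v) = z_t(x)\rho(-w) - \rho(w) - |u|^2 + |v|^2.
\]
At a critical point we have $z_t\rho'(-w) + \rho'(w) = 0$ and $\rho(-w)\,\rmd z_t = 0$. The first equation forces $w<1$ and $z_t \leq 0$. The second then gives $\rmd z_t = 0$, so $z_t \neq 0$. All critical points therefore lie in $O_t = \{z_t<0\} \times \RR^r$.

For $z<0$ the function $w \mapsto z\rho(-w) - \rho(w)$ has negative second derivative and tends to $-\infty$ at both ends. Its maximum $\mu(z)$ is attained in $(-1,1)$, so $\mu'(z) > 0$, and $z\rho(1) \leq \mu(z) < 0$. There is a unique increasing diffeomorphism $w \mapsto u_0$ of $\RR$, smooth in $z$, which transforms the function into $\mu(z) - u_0^2$. Put $\bu = (u_0,u) \in \RR^{k+1}$. In the coordinates $(x,v,\bu)$ on $O_t$ we have
\[
G_t = \mu(z_t(x)) + |v|^2 - |\bu|^2, \qquad \text{and we set} \qquad F_t = \mu(z_t(x)) + |v|^2 + |\bu|^2.
\]
These two functions have the same critical points. Choose $\eps>0$ so that $F_t < -2\eps$ at all of them, for every $t$. Then $U_t = \{F_t \leq -\eps\}$ is a compact domain in $O_t$. It is isotopic to $Z_t \times D^r$ with rounded corners, continuously in $t$.

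\smallskip\noindent\emph{Step 2: the loop at infinity contracts.} Let $w_\pm = \max(\pm w,0)$ and
\[
H_t = z_t(x)w_-^2 - w_+^2 - |u|^2 + |v|^2.
\]
This function is $C^1$ and homogeneous of degree $2$ in $y$. It has no critical points with $y \neq 0$, since $0$ is a regular value of $z_t$. Its restriction to $M = Q \times S^{r-1}$ therefore has $0$ as a regular value. Define smooth functions on $M$ by $g_{t,R}(x,y) = R^{-2}G_t(x,Ry)$. The difference $G_t - H_t$ is $C^1$-bounded, so as $R \to \infty$ we have $g_{t,R} \to H_t|_M$ in $C^1$ and $R\,\partial_R g_{t,R} \to 0$ uniformly. Hence there is a $\delta>0$ such that
\begin{equation}\label{eq:slow}
|g_{t,R}| + |\rmd g_{t,R}| \geq \delta \qquad\text{and}\qquad |R\,\partial_R g_{t,R}| < \delta
\end{equation}
for all large $R$.

We claim that, for large $R$, the loop $t \mapsto g_{t,R}$ is contractible among functions having $0$ as a regular value. Such functions with a given sublevel set form a convex set, so it suffices to contract the loop of domains $P_t = \{g_{t,R} \leq 0\}$. We check the hypotheses of the lemma, with $d = \dim Q + k$.

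By $C^1$-closeness, $P_t$ is isotopic to $M \cap \{H_t \leq 0\}$, continuously in $t$. On this set $(w,u) \neq 0$, so after rescaling it becomes
\[
\{(x,w,u,v) \in Q \times S^k \times \RR^l : |v|^2 \leq -H_t(x,w,u,0)\}.
\]
This is $P_t' \times D^l$ with rounded corners, where $P'_t = \{H_t(x,w,u,0) \leq 0\} \subset Q \times S^k$ has dimension $d$. So $P_t$ is built from handles of index at most $d$, and $\dim M = n-1 \geq 2d+3$. The fibre of $P'_t$ over $x \in Z_t$ is the whole of $S^k$. Over any other $x$ it is a closed disc centred at $* = (1,0)$, which shrinks as $z_t(x)$ grows. It follows that the inclusion of
\[
S_t = (Z_t \times S^k) \cup (Q \times \{*\})
\]
into $P'_t$ is a homotopy equivalence. In particular $P_t$ is simply connected.

Now $S_0$ is equivalent over $Q$ to the fibration $\Sigma^k\Pi_+$ with fibres $\Sigma^k(\Pi_x)_+$, and similarly for each $S_t$. The constant paths give an equivalence $Z \to \Pi$ over $Q$. Fibrewise based self-maps of $\Sigma^k\Pi_+$ are thus determined up to homotopy by the associated sections of $\Omega^k\Sigma^k\Pi_+$ over $Z$. The identity corresponds to the constant paths, and transport around the loop corresponds to the paths $e_t(x)$. So $k$-triviality says that this transport is fibre homotopic to the identity. Trivialising the resulting fibration over $S^1 \times Q$, we obtain a loop of homotopy equivalences $j_t : P_0 \to P_t$ with $j_0 \simeq \id$, whose projection to $Q$ is a contractible loop of maps. Its projection to $S^{r-1}$ misses the points with $(w,u)=0$, so is contractible too. The lemma now proves the claim.

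\smallskip\noindent\emph{Step 3: the ambient manifold.} Take $R_0$ so large that Step 2 applies for $R \geq R_0$, and that every $U_t$ lies in $\{|y| < R_0\}$. In polar coordinates $G_t = R^2 g_{t,R}$. Any function of this form satisfying \eqref{eq:slow} has no critical points, since $2g + R\,\partial_R g \neq 0$ wherever $\rmd g = 0$.

We alter the path $R \mapsto g_{t,R}$ for $R \geq R_0$ in two stages. First slow it down, as a function of $\log R$, until it stops at some $g_{t,R_1}$. Then follow a based contraction of the loop $g_{t,R_1}$, slowly enough that \eqref{eq:slow} holds on this stretch with a smaller $\delta$. The modified functions, still denoted by $G_t$, have no new critical points. Outside a compact set they all equal the fixed homogeneous function $R^2 g_{0,R_1}$.

Give $T^*N = T^*Q \times \CC^r$ the sum of the canonical Liouville form on $T^*Q$ and the radial one on $\CC^r$. Outside a compact set, the zero section and the graph of $\rmd G_t$ are disjoint, invariant under the Liouville flow, and independent of $t$. Truncate $T^*N$ to a large Weinstein domain $X_0$. The two Lagrangians then project diffeomorphically to compact regions in $N$, and have fixed disjoint Legendrian boundaries. Let $A' \subset A$ and $B' \subset B$ be the closures of the complements of these respective regions.

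Attach the cotangent bundles of $A'$ and $B'$ to $X_0$ along the two Legendrians. This amounts to attaching one Weinstein handle for each handle in a decomposition of $A'$ and $B'$ relative to their boundaries, extending the Lagrangians as we go; see \cite[Section 2]{EGL}. Let $X$ be the completion of the result. The zero section closes up to a Lagrangian copy of $A$, and the graphs close up to a loop $B_t$ of Lagrangian copies of $B$. They meet only at the critical points of $G_t$.

\smallskip\noindent\emph{Step 4: surgery.} Choose an embedded arc $\gamma \subset [-2\eps,-\eps] \times [0,1]$ from $(-\eps,0)$ to $(-\eps,1)$, horizontal near its ends, whose first coordinate has just one critical point, a non-degenerate minimum. Define
\[
T_t = \{ s\,\rmd F_t(q) : (F_t(q),s) \in \gamma \} \subset T^*O_t.
\]
This is an embedded copy of $\partial U_t \times \gamma$, because $F_t$ has no critical values in $[-2\eps,-\eps]$. It is Lagrangian, because the canonical $1$-form restricts to $s\,\rmd F_t$, which is pulled back from $\gamma$. Near its two ends it agrees with the zero section and with the graph of $\rmd F_t$.

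Let $\xi$ be the momentum dual to $\bu$, and let $\Phi_\lambda$ be the symplectomorphism of $T^*O_t$ which sends $(\bu,\xi)$ to $(\bu - \lambda\xi,\xi)$ and fixes the other coordinates. It fixes the zero section, and on $T_t$ we have
\[
\Phi_1(\bu, 2s\bu) = ((1-2s)\bu, 2s\bu).
\]
Taking $s=1$ shows that $\Phi_1$ carries the graph of $\rmd F_t$ to the graph of $\rmd G_t$, covering $\bu \mapsto -\bu$. Since $|1-2s| \leq 1$, the interior of $\Phi_1(T_t)$ lies over the interior of $U_t$. We may assume that it lies in $X_0$.

Remove the parts of $A$ and $B_t$ lying over $\Int U_t$, and insert $\Phi_1(T_t)$. This gives a smooth loop of closed embedded Lagrangians $L_t \subset X$. As a manifold, $L_t$ consists of $A \setminus \Int U_t$ and $B \setminus \Int U_t$, glued by the involution $\bu \mapsto -\bu$ of $\partial U_t$. Because $k+1$ is even, a fixed path of rotations joins this involution to the identity for all $t$ at once. The $L_t$ therefore form the same bundle over the circle as the manifolds $A \mathbin{\#_{Z_t}} B \subset C_t$.

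In particular they are simply connected. So $L = L_0$ is exact, and the isotopy $L_t$ is induced by a compactly supported Hamiltonian isotopy. Its time-one map lies in $\Ham(X,L)$ and is intertwined with the monodromy of the loop, as required.

\smallskip\noindent\emph{Step 5: the framing.} Let $V$ be the vertical distribution on $T^*N$. On $X_0$ choose a Lagrangian complement $E$ to $V$ which is tangent to $A$ and $B_0$ near $\partial X_0$. As $X$ retracts onto $X_0 \cup A' \cup B'$, we can extend $E$ over $X$ using $TA'$ and $TB'$. The stable framings of $A$ and $B$ agree on $N$, so they stably trivialise $E$, and hence $TX = E \otimes \CC$.

Away from the neck $\Phi_1(T_0)$, the bundle $TL$ is either equal to $E$ or transverse to $V$, so the Gauss map is canonically null-homotopic there. On the neck it then determines a map
\[
\partial U_0 \to \Omega(\UO) \simeq \ZZ \times \mathrm{BO},
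\]
which is the Maslov index bundle of $TL$ relative to $V$ along the arcs $\mathrm{pt} \times \gamma$. We compute it by deforming $V$ through the distributions $V_\lambda = \Phi_\lambda(V)$. The neck is transverse to $V_1$ except at the turning point of $\gamma$, where there is a regular crossing in the trivial line bundle spanned by $\rmd F_0$. At one end, $A$ is transverse to every $V_\lambda$. At the other, $B_0$ is transverse to $V_\lambda$ except when $\lambda = 1/2$, where there is a definite crossing in the trivial bundle $\RR^{k+1}$ of $\bu$-directions.

The index bundle is thus $\pm\RR \pm \RR^{k+1}$, so the displayed map is homotopic to a constant. The Gauss map of $L$ therefore factors up to homotopy through the collapse of $L$ onto the interval $\gamma$, and is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
Embed the $(m+1)$-skeleton of a triangulation of $A$ in $\RR^{2m+3}$, and let $Q$ be the boundary of a regular neighbourhood. This is a stably parallelisable $(2m+2)$-manifold with an $(m+1)$-connected map to $A$. It is therefore simply connected, and $\kappa_m(Q) = \kappa_m(A)$. This group is finite, since the Hurewicz map of a loop space is rationally injective.

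Homotope $Q \to A$ to an embedding. Its normal bundle is stably trivial and has rank $r > \dim Q$, so we get $Q \times \RR^r \subset A$. Fix a stable framing of $A$. Embed $Q$ in $B = S^n$, and trivialise its normal bundle there so that the two framings of $Q \times \RR^r$ agree. Let $k$ be whichever of $m+1$ and $m+2$ is odd. Then $2(\dim Q+k)+4 \leq 6m+12 \leq n$.

Take a standard $m$-disc $D$ inside a ball in $Q$, and let $Z$ be a tubular neighbourhood of $\partial D = S^{m-1}$. For each $\alpha \in \kappa_m(Q)$, the adjoint $\hat\alpha : S^{m-1} \to \Omega Q$ can be read as a loop of maps $S^{m-1} \to Q$. Use $D$ to base this loop at the inclusion of $\partial D$. By general position we can make it a loop of embeddings, and tubular neighbourhoods then give a loop of domains $Z_t$ based at $Z$.

Since $Z$ lies in a ball, $\Pi|_Z$ is trivial with fibre $Z \times \Omega Q$. The two sections represent $(\id,0)$ and $(\id,\hat\alpha)$ in $\pi_{m-1}(Z \times \Omega Q)$. Their difference $\hat\alpha$ is stably trivial, and $k \geq m+1$, so by the Freudenthal theorem they agree in $\pi_{m-1}(\Omega^k\Sigma^k(Z \times \Omega Q)_+)$. The loops are thus $k$-trivial, and we apply the proposition to all of them.

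The complement of $\Int(Z \times D^r)$ in $S^n$ is $D^m \times S^{n-m}$, so $L = A \mathbin{\#_Z} S^n$ is $A \mathbin{\#} (S^m \times S^{n-m})$. We have $C_0 \simeq A \vee S^m \vee S^n$ and
\[
\pi_m(L) = \pi_m(C_0) = \pi_m(A) \oplus \ZZ\beta,
\]
where $\beta$ is the union of the copies of $D$ in $A$ and in $B$. Transport around the loop extends each copy of $D$ by the track of its boundary. With suitable orientations, this adds $\alpha$ to the first copy and an element of $\pi_m(S^n) = 0$ to the second. So the orbit of $\beta$ contains $\beta + \kappa_m(A)$.

Projecting $C_0$ to $A$ and to $S^m$, and using $\kappa_m(S^m) = 0$, we see that $\kappa_m(L) \subset \kappa_m(A)$. The orbit therefore contains $\beta + \kappa_m(L)$, and by part (a) it contains nothing else.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $L$, $i$ and $\phi$ exist. Porcelli's theorem \cite{Porcelli} shows that $i \circ \Sigma h$ is stably homotopic to $i$. The connectivity of $i$ means that composition with it is injective on stable homotopy classes of maps from $\Sigma Y$. So $h$ is stably homotopic to the identity.

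Conversely, assume that $h$ is stably homotopic to the identity. Let $Z$ be a regular neighbourhood of a simplicial model of $Y$ in $\RR^p$, for $p$ large. View $h$ as a map $Z \to \Int Z$, covered by the identity of $\RR^p$ on tangent spaces. By $(*)$ it is homotopic to an embedding $e_1$, which is isotopic in $\RR^p$ to the inclusion. As in the lemma, $Z \setminus \Int e_1(Z)$ is a collar, so after a further isotopy $e_1(Z) = Z$. We obtain a loop of domains in $\RR^p \subset Q = S^p$.

Computed in $\RR^p$, the fibration $\Pi$ is trivial with fibre $Z$, and the two sections are $\id$ and $h$. The loop is therefore $k$-trivial for a large odd $k$. Apply the proposition with $A = B = S^n$ and $n$ large. All of the $Z_t \times D^r$ lie in one closed $n$-ball. The union of its two copies in $C_0$ is a model for $\Sigma Y$, on which the monodromy acts as $\Sigma h$, and $C_0$ is obtained from it by attaching two $n$-cells. Since $L \to C_0$ is $(r-1)$-connected and $r$ is large, maps $\Sigma Y \to C_0$ lift to $L$, uniquely up to homotopy. The lift $i$ of the inclusion has the required properties.
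\end{proof}

\begin{proof}[Proof of Example (c)]
The sphere $S^{11}$ has three independent vector fields, so the clutching function of its tangent bundle can be taken to be a map $\tau : S^{10} \to \SO(9)$. As $TS^{11} \oplus \RR$ is trivial, there is a homotopy $\tau_t : S^{10} \to \SO(12)$ from the constant map $1$ to $\tau$. Let $\nu$ be a round tubular neighbourhood of $S^9 \subset \RR^{10}$ in $\RR^{12}$. Put
\[
Z = S^{10} \times \nu \subset Q = S^{10} \times S^{12} \qquad\text{and}\qquad e_t(q,x) = (q,\tau_t(q)x).
\]
Computed in $S^{10} \times \RR^{12}$, the fibration $\Pi$ is trivial with fibre $S^9$, and its two sections send $(q,x)$ to $x$ and to $\tau(q)x$. The group $\SO(9)$ fixes a point of $S^9$, so it respects the splitting $\Sigma^3 S^9_+ \simeq S^3 \vee S^{12}$. It acts trivially on the first summand, and through $\SO(12)$ on the second, where $\tau$ is null-homotopic. The loop is therefore $3$-trivial.

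Apply the proposition with $n = 54$ and $A = B = S^{10} \times S^{44}$. The Lagrangian $L$ is the double of $S^{10} \times D^{10} \times S^{34}$, as claimed, and $L \to C_0$ is $31$-connected. Arguing as for Theorem B, fibrewise over $S^{10}$, we obtain a $30$-connected map $S^{10} \times S^{10} \to L$ which intertwines an element $\phi$ of $\Ham(X,L)$ with
\[
(q,x) \mapsto (q,\tau(q)x).
\]
If $\phi|_L$ were homotopic to the identity then this map would be too, and the unit tangent bundle of $S^{11}$ would be fibre homotopically trivial. By Milnor--Spanier \cite{MS} and Adams \cite{Adams}, the only spheres of positive dimension with this property are $S^1$, $S^3$ and $S^7$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACK} \textsc{M.~Abouzaid, D.~\'Alvarez-Gavela, S.~Courte, and T.~Kragh}, \emph{Normal invariant of nearby Lagrangians via twisted derivative}, arXiv:2505.12515.

\bibitem{Adams} \textsc{J.~F. Adams}, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2), 72 (1960), pp.~20--104.

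\bibitem{Cerf} \textsc{J.~Cerf}, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. Inst. Hautes \'Etudes Sci., 39 (1970), pp.~5--173.

\bibitem{DRE} \textsc{G.~Dimitroglou Rizell and J.~D. Evans}, \emph{Exotic spheres and the topology of symplectomorphism groups}, J. Topol., 8 (2015), pp.~586--602.

\bibitem{EGL} \textsc{Y.~Eliashberg, S.~Ganatra, and O.~Lazarev}, \emph{Flexible Lagrangians}, Int. Math. Res. Not. IMRN (2020), pp.~2408--2435.

\bibitem{EG} \textsc{Y.~Eliashberg and M.~Gromov}, \emph{Lagrangian intersection theory: finite-dimensional approach}, in Geometry of differential equations, Amer. Math. Soc. Transl. Ser. 2, vol.~186, 1998, pp.~27--118.

\bibitem{EM} \textsc{Y.~Eliashberg and N.~Mishachev}, \emph{Introduction to the $h$-principle}, Grad. Stud. Math., vol.~48, Amer. Math. Soc., 2002.

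\bibitem{HLL} \textsc{S.~Hu, F.~Lalonde, and R.~Leclercq}, \emph{Homological Lagrangian monodromy}, Geom. Topol., 15 (2011), pp.~1617--1650.

\bibitem{LS} \textsc{O.~Lazarev and Z.~Sylvan}, \emph{Prime-localized Weinstein subdomains}, Geom. Topol., 27 (2023), pp.~699--737.

\bibitem{MakWu} \textsc{C.~Y. Mak and W.~Wu}, \emph{Dehn twist exact sequences through Lagrangian cobordism}, Compos. Math., 154 (2018), pp.~2485--2533.

\bibitem{MS} \textsc{J.~Milnor and E.~Spanier}, \emph{Two remarks on fiber homotopy type}, Pacific J. Math., 10 (1960), pp.~585--590.

\bibitem{OpenAI} \textsc{OpenAI}, \emph{A counterexample to the nearby Lagrangian conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Polterovich} \textsc{L.~Polterovich}, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal., 1 (1991), pp.~198--210.

\bibitem{Porcelli} \textsc{N.~Porcelli}, \emph{Families of relatively exact Lagrangians, free loop spaces and generalised homology}, Selecta Math. (N.S.), 30 (2024); arXiv:2202.09677.

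\bibitem{Smith} \textsc{J.~Smith}, \emph{Hamiltonian isotopies of relatively exact Lagrangians are orientation-preserving}, arXiv:2401.03356.

\bibitem{Toda} \textsc{H.~Toda}, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud., vol.~49, Princeton University Press, 1962.

\bibitem{Yau} \textsc{M.-L. Yau}, \emph{Monodromy and isotopy of monotone Lagrangian tori}, Math. Res. Lett., 16 (2009), pp.~531--541.

\end{thebibliography}

\end{document}
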